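# Non-adaptive Group Testing: A Short Proof for Noisy LP Decoding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chan, Jaggi, Saligrama and Agnihotri gave an explicit number of noisy, non-adaptive group tests from which a linear program recovers the defective items with error probability at most $n^{-\delta}$. We give a short, elementary proof of their bound. The linear program sorts the items by their numbers of negative tests, and one product expansion bounds the probability that two items are out of order. No decomposition of the feasible set, variance estimate or cited concentration inequality is needed. We obtain their constant for all parameter values, after a necessary correction to the test density in a narrow range of nearly pure noise.

## I. Introduction

In *group testing*, $d$ out of $n$ items are defective, and a test on a pool of items reports whether the pool contains a defective. The problem goes back to Dorfman [2] and is surveyed in [3]. We consider the *non-adaptive* version, in which all pools are fixed beforehand, using an upper bound $D$ on $d$.

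**Noisy tests and LP decoding:** Suppose each outcome is flipped with probability $q<1/2$. Linear programming (LP) decoders for noisy tests were proposed by Malioutov and Malyutov [4] and by Chan, Jaggi, Saligrama and Agnihotri [1]. The main theorem of the latter paper, [1, Theorem 6], says that their decoder **No-LiPo-** succeeds with $\beta_{LP}D\log n$ tests, for an explicit $\beta_{LP}$. Its proof decomposes feasible points along perturbation vectors, finds the cost of each perturbation by a case analysis, estimates the range and variance of that cost, applies Bernstein's inequality, and concludes by convexity. We know of no other proof of this theorem. Better asymptotic constants are known for other decoders; see, for instance, [7].

**Ranking items:** The closest later work is that of Sharma and Murthy [5], on finding non-defective items under additive and dilution noise. They rank items by their numbers of negative tests, and they note a connection between this rule and an LP similar to **No-LiPo-**. Their LP analysis goes through dual variables, and their theorems are stated with unspecified absolute constants. Li, Sangwan, Li and Mazumdar [6] analyze a ranking rule for quantitative group testing, using a union bound over pairs and subgaussian estimates.

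### A. Our contributions

- We prove the bound of [1] using only the union bound and elementary algebra. A single identity replaces the decomposition and convexity steps. A single product expansion replaces Bernstein's inequality and the estimates it requires.

- The proof has the exact error exponent, and it exposes a small error in [1]. That paper uses test density $1/D$ and the inequality $(1-1/D)^d>1/e$, which fails at $d=D$. The guarantee for that random design is in fact false when $d=D$ and $1-2q\le 1/(24D^2)$. We prove it for every $(d,D,q)$ for which it is true. At density $1/(D+1)$ we prove it without exception.

The ingredients are classical. Claim 5 is the Neyman–Pearson threshold argument, and the expansion in Claim 6 is the Bhattacharyya bound (see [8]). The union bound over pairs and the probabilities $a,b$ below already occur in [1]. We derive all of these from scratch.

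Section II describes the model and the decoder, Section III states the results, and Section IV proves the upper bounds. The lower bound, which those proofs do not use, is proved in the Appendix.

## II. Background

### A. Model and Notation

Let $1\le d\le D<n$. Fix a defective set $\mathcal D\subset\{1,\dots,n\}$ of size $d$, with indicator vector $\mathbf x$. The $T\times n$ binary matrix $M=(m_{ij})$ has independent entries, each equal to $1$ with probability $p\in(0,1)$. Test $i$ contains item $j$ when $m_{ij}=1$.

A test is truly positive if it contains a defective. Each outcome is flipped independently with probability $q\in[0,1/2)$, giving the observation $\hat y_i$. We say that test $i$ *reads negative* if $\hat y_i=0$. We write $\log$ for $\log_2$, and put
$$\theta=1-2q,\qquad \Gamma=\frac{\ln D}{\ln n},\qquad w=1+\frac{\theta}{D},\qquad W=w\Big(w+\frac\theta3\Big).$$

### B. The LP decoder

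As in [1], the decoder **No-LiPo-** knows $d$. It minimizes $\sum_i\eta_i$ over $\mathbf z\in[0,1]^n$ and $\boldsymbol\eta\in[0,d]^T$, subject to
$$\sum_j z_j=d,\qquad \eta_i=\sum_j m_{ij}z_j\quad\text{whenever }\hat y_i=0. \tag{1}$$
Let $P_e$ be the probability, over $M$ and the noise, that some optimal solution has $\mathbf z\ne\mathbf x$. Ties therefore count as errors. The design in [1] has $p=1/D$, except that $p=1/2$ when $D=1$.

## III. Main Results

### A. Upper bounds on the number of tests

Define
$$a=p(1-p)\big(q+\theta(1-p)^{d-1}\big),\qquad b=p(1-p)q,\qquad h=\big(\sqrt a-\sqrt b\big)^2 .$$

**Theorem 1.** *For every $T$ and $p$,*
$$P_e\le d(n-d)(1-h)^T,\qquad\text{and}\qquad h\ge \tfrac12\,\theta^2p(1-p)^{2d-1}.$$

Substituting values of $T$ and $p$ gives the main theorem of [1].

**Theorem 2.** *Let $\delta>0$ and $T\ge\beta_{LP}D\log n$, where*
$$\beta_{LP}=\frac{(\delta+1+\Gamma)\ln(2)\,2e^2\,w\,\big(w+(1-2q)/3\big)}{(1-2q)^2}.$$
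*Then $P_e\le n^{-\delta}$ in each of the following cases:*

*(a) $p=1/(D+1)$, with no restriction on the parameters;*

*(b) $p=1/D$ and $D\ge2$, provided that $d<D$ or $1-2q\ge 1/(2D^2)$.*

**Note:** In [1] the error probability is formally defined for a fixed matrix, over the input and the noise, and the random design supplies such a matrix by averaging. Part (a) proves the theorem in that form for all parameters. It also covers the design of [1] for $D=1$. Theorem 4 settles the cases that (b) leaves out.

The argument carries over to the other measurement models of [1]. Under *asymmetric noise*, false positives have probability $q_0$ and false negatives have probability $q_1$. Under *activation noise*, a test with $v$ defectives reads negative with probability $u^v$ if $v\ge1$, and $1-q_0$ if $v=0$.

**Corollary 3.**

*(i) For $q=0$, Theorem 2 also holds for the decoder **LiPo**, which returns any feasible point of (1) with $\boldsymbol\eta=0$.*

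*(ii) Under asymmetric noise, Theorem 2 holds with $\theta=1-q_0-q_1>0$ in place of $1-2q$, and with $\beta_{LP}$ multiplied by $1+q_1-q_0$.*

*(iii) Under activation noise with $\theta=1-u-q_0>0$, $D\ge 2$ and $p=1/D$, we have $P_e\le n^{-\delta}$ once $T\ge8(1+u-q_0)\theta^{-2}D\ln(Dn^{1+\delta})$.*

Part (i) is [1, Theorem 9]. Part (ii) attains the constant of [1, Theorem 7] when $q_1\le q_0$; we do not claim that constant for $q_1>q_0$. Part (iii) improves [1, Theorem 8], which has at least $4e^2/3$ in place of $8$.

### B. A matching lower bound

Put $L=2e^2DW/\theta^2$, so that
$$\beta_{LP}D\log n=L\ln\big(Dn^{1+\delta}\big). \tag{2}$$

**Theorem 4.** *Fix $D\ge2$, $d\le D$, $q\in(0,1/2)$ and $p=1/D$. Let $c=-L\ln(1-h)$ and $T=\lceil\beta_{LP}D\log n\rceil$.*

*(a) If $c\ge1$, then Theorem 1 gives $P_e\le n^{-\delta}$ for all $n$ and $\delta$.*

*(b) If $c<1$ and $\delta>c/(1-c)$, then for all large $n$ the decoder errs with probability greater than $n^{-\delta}$, however it breaks ties.*

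*Moreover, $c<1$ whenever $d=D$ and $1-2q\le1/(24D^2)$.*

## IV. Proofs of the performance bounds

### A. The error bound

**Proof of Theorem 1:**

**Proof sketch:** Let $N_j$ be the number of tests that contain item $j$ and read negative. The decoder selects the $d$ items with the smallest counts $N_j$. We therefore bound the probability that a given defective and a given non-defective are out of order.

**Proof details:**

**Claim 5.** *If $N_j<N_k$ for all $j\in\mathcal D$ and $k\notin\mathcal D$, then every optimal solution has $\mathbf z=\mathbf x$.*

*Proof of Claim 5:* Fix $\mathbf z\in[0,1]^n$ with $\sum_jz_j=d$. For tests that read negative, (1) determines $\eta_i$, and its value lies in $[0,d]$. The other $\eta_i$ are best set to $0$. So the cost of $\mathbf z$ is $\sum_jN_jz_j$.

Choose $\lambda$ strictly between the defective counts and the non-defective counts. Since $\sum_jz_j=\sum_jx_j$,
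$$\sum_jN_jz_j-\sum_jN_jx_j=\sum_j(N_j-\lambda)(z_j-x_j)=\sum_j|N_j-\lambda|\,|z_j-x_j|.$$
The last equality holds because both factors are at most $0$ on $\mathcal D$ and at least $0$ elsewhere. The right side is positive unless $\mathbf z=\mathbf x$. $\square$

**Claim 6.** *For $j\in\mathcal D$ and $k\notin\mathcal D$, we have $P(N_k\le N_j)\le(1-h)^T$.*

*Proof of Claim 6:* Call a test *good* if it reads negative and contains $k$ but not $j$. Call it *bad* if it reads negative and contains $j$ but not $k$. All other tests are *neutral*. Then $N_k\le N_j$ exactly when there are at least as many bad tests as good ones.

A test containing $j$ reads negative with probability $q$, so each test is bad with probability $b$. A test containing $k$ but not $j$ has no defective with probability $r=(1-p)^{d-1}$, and so reads negative with probability $(1-q)r+q(1-r)=q+\theta r$. Thus each test is good with probability $a\ge b$.

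The tests are independent, and $b\le\sqrt{ab}$. Hence a given sequence of labels with $g$ good tests and $f\ge g$ bad tests has probability
$$a^gb^f(1-a-b)^{T-g-f}\le\big(\sqrt{ab}\big)^{g+f}(1-a-b)^{T-g-f}, \tag{3}$$
where $0^0=1$. The sum of the right side over *all* $3^T$ sequences is
$$\big(2\sqrt{ab}+1-a-b\big)^T=(1-h)^T.\qquad\square$$

The two claims and a union bound over the $d(n-d)$ pairs give the first inequality. For the second, use $a-b=\theta p(1-p)^d$ and $a+b\le p(1-p)(2q+\theta)=p(1-p)$:
$$h=\frac{(a-b)^2}{(\sqrt a+\sqrt b)^2}\ge\frac{(a-b)^2}{2(a+b)}\ge\tfrac12\,\theta^2p(1-p)^{2d-1}. \tag{4}$$
$\blacksquare$

### B. The explicit constant

**Proof of Theorem 2:** By Theorem 1, $P_e\le Dn\,e^{-hT}$. By (2), it suffices to have $hL\ge1$. By (4),
$$hL\ge\kappa:=e^2\,W\,Dp\,(1-p)^{2d-1},$$
so we check that $\kappa\ge1$. We use $W\ge1$ and $(1+1/m)^m<e$.

If $p=1/(D+1)$, then $Dp=1-p$, so $\kappa\ge e^2(1+\frac1D)^{-2D}>1$. This proves (a).

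If $p=1/D$ and $d<D$, then $\kappa\ge e^2(1+\frac1{D-1})^{-2(D-1)}>1$.

If $p=1/D$ and $d=D$, then $\kappa=We^{-\varepsilon}$, where $\varepsilon=(2D-1)\ln\frac{D}{D-1}-2$. Put $t=1/(2D-1)$. As in Robbins [9], the series for $\ln\frac{1+t}{1-t}$ gives $\varepsilon=2(t^2/3+t^4/5+\cdots)$, and so
$$\frac1{6D^2}<\frac{2t^2}{3}<\varepsilon<\frac{2t^2}{3(1-t^2)}=\frac1{6D(D-1)}. \tag{5}$$
When $\theta\ge1/(2D^2)$, we have $W\ge1+\theta(\frac13+\frac2D)\ge1+\frac{D+6}{6D^3}$. Therefore
$$\ln W\ge1-\frac1W\ge\frac{D+6}{6D^3+D+6}\ge\frac1{6D(D-1)}>\varepsilon .$$
The third inequality is equivalent to $30D^2\ge37D+6$, which holds for $D\ge2$. This proves (b). $\blacksquare$

**Note:** By (5), the design $p=1/D$ works for all $q$ if $\beta_{LP}$ is multiplied by $e^{1/(6D(D-1))}<1.09$.

### C. Other measurement models

**Proof of Corollary 3:** (i) Without noise, $\mathbf x$ has cost $0$. The points that **LiPo** may return are therefore exactly the optimal solutions of (1).

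In (ii) and (iii), the proof of $P_e\le d(n-d)(1-h)^T$ changes only in the values of $a$ and $b$.

(ii) Now $a=p(1-p)(q_1+\theta r)$ and $b=p(1-p)q_1$. So $a+b\le p(1-p)(1+q_1-q_0)$, and the bound (4) is divided by $1+q_1-q_0$. The proof of Theorem 2 then applies.

(iii) Let $v$ count the defectives other than $j$ in a test, and let $\rho=\mathbb E[u^v]\ge(1-p)^{d-1}$. Then $b=p(1-p)\rho u$ and $a\ge p(1-p)\rho(1-q_0)>b$. Since $(1-1/D)^D\ge1/4$,
$$h\ge p(1-p)^d\big(\sqrt{1-q_0}-\sqrt u\big)^2\ge\frac{\theta^2}{8D(1+u-q_0)}.$$
Now use $P_e\le Dn\,e^{-hT}$. $\blacksquare$

## Appendix: Proof of the lower bound in Theorem 4

By (2),
$$(1-h)\big(Dn^{1+\delta}\big)^{-c}\le(1-h)^T\le\big(Dn^{1+\delta}\big)^{-c}. \tag{6}$$
The upper bound and Theorem 1 give (a).

For (b), fix $j\in\mathcal D$ and $k\notin\mathcal D$. If $N_k=N_j-1$, then exchanging $j$ for $k$ lowers the cost, so $\mathbf x$ is not optimal. This event consists of the label sequences with $f=g+1$. For these, the left side of (3) equals $\sqrt{b/a}$ times the right side. Hence
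$$P(N_k=N_j-1)=\sqrt{b/a}\;(1-h)^T\,P(V_1+\dots+V_T=-1),$$
where the $V_i$ are independent, equal $1$ and $-1$ each with probability $\sqrt{ab}/(1-h)$, and equal $0$ otherwise. All three values have positive probability.

We use the local limit theorem [10]: for i.i.d. integer-valued variables with mean $0$, finite variance $\sigma^2>0$ and span $1$, the sum of $T$ of them equals any fixed integer with probability asymptotic to $(2\pi\sigma^2T)^{-1/2}$. Together with (6), it shows that the decoder errs with probability
$$\Omega\Big(n^{-c(1+\delta)}\big/\sqrt{\ln n}\Big).$$
For large $n$ this exceeds $n^{-\delta}$, because $c(1+\delta)<\delta$.

Finally, let $d=D$ and $\theta\le1/(24D^2)$. Since $(\sqrt a+\sqrt b)^2\ge4b=2p(1-p)(1-\theta)$, the identity in (4) gives $hL\le\kappa/(1-\theta)$. Also $h\le a-b\le\theta$. Therefore
$$c\le\frac{hL}{1-h}\le\frac{We^{-\varepsilon}}{(1-\theta)^2}.$$
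Here $\ln W\le 2\theta/D+\theta/3\le4\theta/3$, and $-2\ln(1-\theta)\le2\theta/(1-\theta)\le8\theta/3$. By (5),
$$\ln c<4\theta-\frac1{6D^2}\le0.\qquad\blacksquare$$
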